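# Mixed Anderson t-motives over local fields: a classification by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Anderson t-motive need not have a lattice of full rank, and Grishkov and Logachev showed that even the ranks $h^1$, $h_1$ of its cohomology and homology can differ. Let $K$ be a local field with residue field $\kappa$. To every t-motive of rank $r$ and generic characteristic over $K$ we attach an $r$-dimensional $\kappa(T)$-space with a Frobenius $\varphi$, nilpotent operators $N_m$ and a Hodge–Pink lattice. We prove that mixed t-motives up to isogeny are equivalent to filtered objects of this kind satisfying explicit inequalities at the places of $\mathbb F_q(T)$. Neither uniformizability nor good reduction is assumed. At the infinite place, $h^1$ and $h_1$ are the dimensions of the largest submodule and of the largest quotient on which $\varphi$ has finite order.

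## 0. Statement of the problem.

Let $\mathbb F_q$ be a finite field of characteristic $p$ and $F=\mathbb F_q(T)$. Let $K=\kappa((\varpi))$, where $\kappa\supset\mathbb F_q$ is finite. We fix the uniformizer $\varpi$ and an element $\theta\in K$ transcendental over $\mathbb F_q$. The embedding $T\mapsto\theta$ determines a place $v_0$ of $F$. If $|\theta|>1$ then $v_0=\infty$, and we write $\mathbb C_\infty$ for the completed algebraic closure of $K$.

**0.1.** Drinfeld modules over $\mathbb C_\infty$ are classified by their lattices [D]. In higher dimension this fails. The groups $H^1(M)$, $H_1(M)$ of a t-motive $M$ of rank $r$ can have ranks $h^1,h_1<r$ [AN]; one calls $M$ uniformizable if both ranks equal $r$. Grishkov and Logachev [GL] found an example with $r=4$, $h^1=0$, $h_1=1$, so the two groups are not even dual. They also asked which lattices come from pure t-motives ([GL], 6.6.2).

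**0.2.** Linear descriptions are known under additional hypotheses.

(a) Uniformizable mixed t-motives embed fully faithfully into mixed Hodge–Pink structures. The image is characterized by means of vector bundles on a punctured disc (Pink [P], Hartl and Juschka [HJ]).

(b) For finite $v_0$ and good reduction, the local shtuka at $v_0$ is classified by a weakly admissible isocrystal with a Hodge–Pink lattice (Genestier and Lafforgue [GeL], Hartl [H]).

(c) Drinfeld modules with bad reduction have a Tate uniformization [D]. In higher dimension there is Gardeyn's analytic filtration [Ga], whose graded pieces do not determine the t-motive.

Over perfectoid bases, Li-Huerta ([LH], Theorem D) describes shtukas by gluing analytic vector bundles with Frobenius.

**Question 0.3.** (a) Is there a linear object of full rank $r$ that determines a mixed t-motive over $K$, with no hypothesis on uniformizability or reduction?

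(b) Which of these objects occur?

(c) How are $h^1$, $h_1$ and the rank of the pairing between $H^1$ and $H_1$ read from it?

We answer all three parts. The object is a graded $\kappa(T)$-space $V$ with a semilinear bijection $\varphi$, a nilpotent family of operators $N_m$ and a $K[[T-\theta]]$-lattice $\mathfrak q$. We call it a *structure*. It is *admissible of weight $w$* if, for every place $v$ of $F$ and every submodule $U$ of the completion $V_v$,
$$t_H(U)\le t_N(U)+w_v\dim U,\qquad\text{with equality for }U=V_v.\tag{0.3.1}$$
Here $t_N$ is the order of $\det\varphi$ at $v$. The number $t_H$ measures $\mathfrak q$ and is $0$ for $v\ne v_0$. Finally $w_\infty=w$, and $w_v=0$ for finite $v$. Section 1 gives the exact definitions.

**Theorem 0.4.** *The category of mixed t-motives over $K$ up to isogeny is equivalent to the category of structures with an increasing filtration $W_\bullet$ such that each $\mathrm{gr}_w$ is admissible of weight $w$. Pure t-motives of weight $w$ and rank $r$ correspond to admissible structures of weight $w$ and dimension $r$.*

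This answers (a) and (b). Theorem 5.1 answers (c) for all t-motives, mixed or not. In particular, $M$ is uniformizable if and only if $\varphi$ has finite order.

**Remark 0.5.** Inequality (0.3.1) contains several familiar conditions. For $v=v_0=\infty$ and trivial $\varphi$, $N_m$, it is Pink's semistability, the analog of the Riemann relations. That case of the theorem is essentially contained in [HJ] and [H]. For $v=v_0\ne\infty$ it is Fontaine's weak admissibility. For $v=\infty\ne v_0$ it plays the role of the weight–monodromy property. The theorem says that these conditions, imposed at all places together, suffice to produce a motive.

**Remark 0.6.** We do not classify non-mixed t-motives; for them even the lattice map is not injective ([GLs], Section 13). Nor do we classify t-motives over $\mathbb C_\infty$ that are not defined over a local field; there weak admissibility is weaker than admissibility [H]. The formulas for $h^1$, $h_1$ do apply in both cases (Remark 5.4).

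**Structure of the paper.** Section 1 contains the definitions. In Section 2 we find a normal form for $\tau$-modules and determine their submodules. In Section 3 we attach a structure to a t-motive and a vector bundle to a structure. Section 4 proves Theorem 0.4. Section 5 computes $h^1$, $h_1$ and explains the example of [GL]. The Appendix gives examples, the relation to Tate modules and open problems.

## 1. Definitions.

Put $\ell=\kappa(T)=\kappa\otimes_{\mathbb F_q}F$. For a place $v$ of $F$, let $z_v$ be its monic irreducible polynomial, or $1/T$ if $v=\infty$. Write $F_v=\mathbb F_v((z_v))$ and $\ell_v=\kappa\otimes_{\mathbb F_q}F_v$. The ring $\ell_v$ is the product of the completions of $\ell$ at the places $x\mid v$. For $g\in\ell_v^*$ put
$$\deg_v g=\sum_{x\mid v}[\kappa(x):\kappa]\,\mathrm{ord}_x\,g .$$

On all rings below, $\sigma$ raises elements of $K$ to the $q$-th power and fixes $F$ and $F_v$. We write $y^{(j)}=\sigma^j(y)$. The map $\sigma$ is bijective on $\ell$ and $\ell_v$, and it permutes the factors of $\ell_v$ cyclically.

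**1.1.** A *$\tau$-module* over a ring $R$ is a free module of finite rank with a $\sigma$-linear map $\tau$, given on coordinate columns by $\tau(y)=Qy^{(1)}$ with $Q\in GL_r(R)$. The linear maps between two $\tau$-modules form a $\tau$-module under $\tau(g)=Q'g^{(1)}Q^{-1}$. Its invariants are the morphisms.

Suppose $R$ is a field, or a finite product of fields permuted cyclically by $\sigma$. Then every $\tau$-stable submodule is a $\tau$-module, by comparison of dimensions. Angle brackets denote the span.

**Definition 1.2.** A *t-motive* of rank $r$ over $K$ is a free $K[T]$-module $M$ of rank $r$ with a $\sigma$-linear map $\tau:M\to M[\frac1{T-\theta}]$ whose matrix lies in $GL_r(K[T,\frac1{T-\theta}])$. It is *effective* if $\tau M\subset M$. In the category *up to isogeny* the morphisms are $\mathrm{Hom}(M,M')\otimes_{\mathbb F_q[T]}F$.

$M$ is *pure of weight $w$* if $K((1/T))\otimes M$ contains a $K[[1/T]]$-lattice $L$ with $\langle\tau^bL\rangle=T^{bw}L$ for some $b\ge1$ such that $bw\in\mathbb Z$. It is *mixed* if it has a finite increasing filtration by saturated sub-t-motives $W_wM$, $w\in\mathbb Q$, with $\mathrm{gr}_wM$ pure of weight $w$.

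These are the definitions of [HJ]. There are no nonzero morphisms between pure t-motives of different weights, so all morphisms respect $W_\bullet$. A mixed t-motive is an Anderson t-motive in the sense of [AN], [GL] exactly when it is effective with positive weights [T].

**Definition 1.3.** Let $\mathbb Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$, and put
$$I=\{m\in\mathbb Z_{(p)}:\ m>0,\ m\notin q\mathbb Z_{(p)}\}.$$
Let $k$ be $\ell$ or $\ell_v$. A *$(\varphi,N)$-module* over $k$ consists of

- a finitely generated graded $k$-module $V=\bigoplus_{i\in\mathbb Z_{(p)}/\mathbb Z}V_i$;
- a $\sigma$-linear bijection $\varphi$ with $\varphi(V_i)=V_{qi}$;
- $k$-linear operators $N_m$ ($m\in I$), almost all zero, with $N_m(V_i)\subset V_{i-m}$.

We require a finite decreasing filtration by graded $\varphi$-stable submodules $V^a$ such that $N_mV^a\subset V^{a+1}$ for all $m$ and $a$. No commutation relation is imposed.

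Morphisms respect the grading, $\varphi$ and all $N_m$. A *submodule* is a graded $k$-submodule stable under $\varphi$ and all $N_m$. The category is abelian. Its objects are free over $k$, and $\dim$ denotes their rank. We write $N=0$ if all $N_m$ vanish. These operators are unrelated to the operator called $N$ in [GL].

**1.4.** To $V$ we attach the free $k[\varpi^{\pm1}]$-module $\mathbf M(V)=\bigoplus_{i\in\mathbb Z_{(p)}}\varpi^iV_i$ of rank $\dim V$. It is a $\tau$-module for
$$\tau=(1+S)\tau_0,\qquad \tau_0(\varpi^ix)=\varpi^{qi}\varphi(x),\qquad S=\sum_{m\in I}\varpi^{-m}N_m.\tag{1.4.1}$$
For a $k[\varpi^{\pm1}]$-algebra $R$ with $\sigma$, put $\mathbf M_R(V)=R\otimes\mathbf M(V)$. This functor is exact.

**Definition 1.5.** For $V$ over $\ell$ put $\mathfrak p(V)=K[[T-\theta]]\otimes_{\ell[\varpi^{\pm1}]}\mathbf M(V)$. A *structure* is a pair $D=(V,\mathfrak q)$, where $\mathfrak q$ is a $K[[T-\theta]]$-lattice in $\mathfrak p(V)[\frac1{T-\theta}]$. A morphism of structures is a morphism of $(\varphi,N)$-modules sending $\mathfrak q$ into $\mathfrak q'$. Submodules and quotients of $V$ receive lattices by intersection and projection.

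**1.6.** Let $U$ be a submodule of $V_v=\ell_v\otimes_\ell V$. Put $t_N(U)=\deg_v\det(\varphi|U)$; this does not depend on the basis. For $v\ne v_0$ put $t_H(U)=0$.

Let $v=v_0$. One factor of $\ell_v$ is $\kappa((1/T))$ if $|\theta|>1$, and $\kappa((T-\bar\theta))$ otherwise, where $\bar\theta\in\kappa$ is the residue of $\theta$. Its elements converge near $T=\theta$, and expansion at $\theta$ gives a map $\ell_v\to K[[T-\theta]]$. Hence $\mathfrak p(U)\subset\mathfrak p(V)$ is defined. We define $\mathfrak q(U)$ and $t_H(U)$ by
$$\mathfrak q(U)=\mathfrak q\cap\mathfrak p(U)[\tfrac1{T-\theta}],\qquad\det\mathfrak q(U)=(T-\theta)^{-t_H(U)}\det\mathfrak p(U).$$

Now (0.3.1) has a meaning. A *mixed admissible structure* is a structure with a finite increasing filtration by submodules $W_wV$, $w\in\mathbb Q$, such that each $\mathrm{gr}_wD$ is admissible of weight $w$. Morphisms must respect $W_\bullet$.

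## 2. Normal form of $\tau$-modules.

We use three rings. The field $\mathbb L=\ell((\varpi))$ is the completion of $K(T)$ for the Gauss norm; ord denotes the order in $\varpi$. The *Robba ring* $\mathcal R_v$ consists of the series $\sum_{i\in\mathbb Z}a_i\varpi^i$, $a_i\in\ell_v$, that converge on some annulus $\rho\le|\varpi|<1$ over $\ell_v$. It is a finite product of domains, and $\mathcal F_v$ is the product of their fraction fields. We take $k=\ell$ with $\mathbb L$, and $k=\ell_v$ with $\mathcal R_v$ and $\mathcal F_v$.

For a $(\varphi,N)$-module $H$ with $N=0$ put
$$C(H)=H_0\oplus\bigoplus_{m\in I}\varpi^{-m}H_{-m}\ \subset\ \mathbf M(H).$$

**Lemma 2.1.** (a) *Let $R=\mathbb L$ or $\mathcal R_v$. If $x\in\mathbf M_R(H)$ and $x-\tau_0x\in C(H)$, then $x\in H_0$.*

(b) $\mathbf M_{\mathbb L}(H)=C(H)+(1-\tau_0)\mathbf M_{\mathbb L}(H)$.

**Proof.** Every nonzero element of $\mathbb Z_{(p)}$ is uniquely $\pm mq^j$ with $m\in I$, $j\ge0$.

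(a) Write $x=\sum\varpi^ix_i$. The hypothesis gives $x_m=0$ and $x_{\pm mq^j}=\varphi^j(x_{\pm m})$ for $m\in I$. So $x$ has no positive exponents.

Suppose $x_{-m}\ne0$. Then $x$ has arbitrarily negative exponents, which is impossible over $\mathbb L$. Over $\mathcal R_v$, the map $\varphi$ is an automorphism of a finite-dimensional $F_v$-space, so $\|\varphi^jx_{-m}\|\ge c^j\|x_{-m}\|$ for some $c>0$. Since $c^j\rho^{-mq^j}\to\infty$ for every $\rho<1$, the series diverges.

(b) A series $y$ of positive order equals $(1-\tau_0)\sum_{j\ge0}\tau_0^jy$. A term $\varpi^{-mq^j}h$ is congruent to $\varpi^{-m}\varphi^{-j}(h)$ modulo the image of $1-\tau_0$. $\square$

The next lemma uses the inseparability of $\sigma$.

**Lemma 2.2.** (a) *If $A\in GL_n(\ell_v[\varpi^{\pm1}])$, $y\in\mathcal F_v^n$ and $y=Ay^{(1)}$, then $y\in\mathcal R_v^n$.*

(b) $\bigcap_s\sigma^s(\mathcal F_v)=\ell_v$.

**Proof.** Let $\partial_j$ be the Hasse derivatives in $\varpi$, so that $\partial_j\varpi^i=\binom ij\varpi^{i-j}$. They extend to $\mathcal F_v$, and $\partial_j$ vanishes on $\sigma^s(\mathcal F_v)$ for $0<j<q^s$. For an integer $i\ne0$,
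$$\tbinom ij\not\equiv0\pmod p\quad\text{if }j\text{ is the largest power of }p\text{ dividing }i.\tag{2.2.1}$$

Suppose that $y\in\mathcal F_v^n$ satisfies
$$\partial_jy=B_jy\quad\text{for all }j\ge1,\qquad B_j\in M_n(\ell_v[\varpi^{\pm1}]).\tag{2.2.2}$$
Fix an annulus on which $y$ is meromorphic. All identities (2.2.2) hold on this annulus, because its ring of meromorphic functions embeds in $\mathcal F_v$. If $y$ had a pole of order $e>0$ at a geometric point, then by (2.2.1) some $\partial_jy$ would have a pole of order $e+j$ there. This contradicts (2.2.2). Hence $y\in\mathcal R_v^n$.

In (a) we have $y=A_sy^{(s)}$ with $A_s=AA^{(1)}\cdots A^{(s-1)}$. So (2.2.2) holds with $B_j=(\partial_jA_s)A_s^{-1}$, where $q^s>j$.

In (b), an element $y$ of the intersection satisfies (2.2.2) with $B_j=0$. So $y\in\mathcal R_v$, and (2.2.1) shows that it has only a constant term. $\square$

**Proposition 2.3.** *For $R=\mathbb L$, $\mathcal R_v$ or $\mathcal F_v$, the functor $\mathbf M_R$ is fully faithful.*

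**Proof.** By Lemma 2.2(a), morphisms over $\mathcal F_v$ are defined over $\mathcal R_v$. So let $R=\mathbb L$ or $\mathcal R_v$.

Give $H=\mathrm{Hom}_k(V,V')$ its natural grading, the Frobenius $h\mapsto\varphi h\varphi^{-1}$, and $N=0$. A linear map $\mathbf M_R(V)\to\mathbf M_R(V')$ is an element $g\in\mathbf M_R(H)$. It commutes with $\tau$ if and only if
$$g-\tau_0(g)=S'\tau_0(g)-gS.\tag{2.3.1}$$
Let $H^a$ consist of the maps sending each $V^b$ into $V'^{\,a+b}$. These submodules form a finite filtration of $H$. Composition with $N_m$ or $N'_m$ sends $H^a$ into $H^{a+1}$.

We claim that $g\in H_0+\mathbf M_R(H^a)$ for all $a$. This is trivial for $a\ll0$. Suppose $g\equiv h$ modulo $\mathbf M_R(H^a)$, with $h\in H_0$. Modulo $\mathbf M_R(H^{a+1})$, the right side of (2.3.1) is then $S'\varphi(h)-hS\in C(H)$. Lemma 2.1(a) for $H/H^{a+1}$ gives the claim for $a+1$.

Thus $g\in H_0$. Comparing coefficients in (2.3.1), we get $\varphi(g)=g$ and $N'_mg=gN_m$. $\square$

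**Proposition 2.4.** *Let $R=\mathbb L$ or $\mathcal F_v$. Every $\tau$-stable submodule $Y$ of $\mathbf M_R(V)$ equals $\mathbf M_R(U)$ for a submodule $U\subset V$.*

**Proof.** First let $N=0$. Choose $e$ prime to $p$ that kills all degrees occurring in $V$. The ring $R'=R[\varpi^{1/e}]$ is of the same kind as $R$, in the variable $\varpi^{1/e}$. We have $R'\otimes\mathbf M(V)=R'\otimes_kV$, with $\tau=\sigma\otimes\varphi$.

For every $s$, the module $Y'=R'\otimes_RY$ is spanned by $\tau^s(Y')\subset\sigma^s(R')\otimes_kV$. So its reduced echelon basis, taken in each factor of $R'$, has coordinates in $\bigcap_s\sigma^s(R')$. This intersection is $k$: for $\mathbb L$ this is clear, and for $\mathcal F_v$ it is Lemma 2.2(b).

Hence $Y'=R'\otimes U$, where $U=Y'\cap V$ is $\varphi$-stable. We have $Y'=\bigoplus_i\varpi^{-i}Y$, with $i$ running over $\frac1e\mathbb Z/\mathbb Z$, and $V_i\subset\varpi^{-i}\mathbf M(V)$. Therefore $U$ is graded and $Y=\mathbf M_R(U)$.

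In general, let $Y_1$ be a simple $\tau$-submodule of $Y\ne0$. It embeds in some $\mathbf M_R(V^a/V^{a+1})$, so it is isomorphic to some $\mathbf M_R(U_1)$. By Proposition 2.3, the inclusion $Y_1\subset\mathbf M_R(V)$ comes from an embedding $U_1\subset V$. Now apply induction to $Y/Y_1\subset\mathbf M_R(V/U_1)$. $\square$

**Theorem 2.5.** *$\mathbf M_{\mathbb L}$ is an equivalence between $(\varphi,N)$-modules over $\ell$ and $\tau$-modules over $\mathbb L$.*

**Proof.** By Proposition 2.3, it remains to put a $\tau$-module $B$ in the form (1.4.1).

*Step 1: $B$ is simple.* Then $B=\mathbb L\{\tau\}/\mathbb L\{\tau\}P$ with $P=\sum_{i=0}^da_i\tau^i$ and $d=\dim B$. Since $\tau$ sends a basis to a basis, $a_0\ne0$, and we take $a_0=1$. Put
$$c=\max_{i\ge1}\frac{-\mathrm{ord}\,a_i}{q^i-1}\in\mathbb Z_{(p)}.$$
Let $\alpha_i\in\ell$ be the coefficient of $\varpi^{c(1-q^i)}$ in $a_i$; it is $0$ if this exponent is not an integer. Then $\alpha_0=1$, and $\alpha_i\ne0$ for some $i\ge1$.

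Let $G=\ell\{\varphi\}/\ell\{\varphi\}\sum\alpha_i\varphi^i$, with generator $\varepsilon$, and give $\varphi^i\varepsilon$ the degree $q^ic$. This is consistent, because $\alpha_i\ne0$ implies $q^ic\equiv c\pmod{\mathbb Z}$. As $\alpha_0=1$, the map $\varphi$ is bijective on $G$. So $G$ is a nonzero $(\varphi,N)$-module with $N=0$.

In $\mathbf M_{\mathbb L}(G)$, the element $P(\varpi^c\varepsilon)$ has order $>c$. For $\delta>0$, the operator $1-P$ sends elements of order $c+\delta$ to elements of order $\ge c+q\delta$. Hence $P$ is bijective on the elements of order $>c$. So $Px=0$ has a solution $x=\varpi^c\varepsilon+(\text{higher terms})$.

This solution gives a nonzero morphism $B\to\mathbf M_{\mathbb L}(G)$. By Proposition 2.4, $B\cong\mathbf M_{\mathbb L}(U)$ for a submodule $U\subset G$.

*Step 2: $B$ is arbitrary.* Split a composition series of $B$ linearly. By Step 1, we can identify the space $B$ with $\mathbf M_{\mathbb L}(V)$, for a filtered module $V$ with $N=0$, in such a way that
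$$\tau=(1+X)\tau_0,\qquad X\in\mathbf M_{\mathbb L}(\mathfrak n^1).$$
Here $\mathfrak n^a\subset\mathrm{End}_\ell V$ consists of the maps raising the filtration by $a$.

Suppose $X\in C(\mathfrak n^1)+\mathbf M_{\mathbb L}(\mathfrak n^a)$, with $a\ge1$. Conjugating $\tau$ by $1+Z$, where $Z\in\mathbf M_{\mathbb L}(\mathfrak n^a)$, replaces $X$ by $X-(1-\tau_0)Z$ modulo $\mathbf M_{\mathbb L}(\mathfrak n^{a+1})$. By Lemma 2.1(b), a suitable $Z$ raises $a$ by one.

After finitely many steps $X=X_0+\sum_{m\in I}\varpi^{-m}X_m\in C(\mathfrak n^1)$. Replace $\varphi$ by $(1+X_0)\varphi$ and put $N_m=X_m(1+X_0)^{-1}$. This gives (1.4.1). $\square$

**Remark 2.6.** For $\kappa=\mathbb F_q$, a $\tau$-module over $\mathbb L$ is a Mahler system over $F((\varpi))$. Step 1 is a version of Gardeyn's filtration [Ga] and of Roques's triangularization of Mahler systems [R]. Reductions of the kind used in Step 2 appear in [FR], [FP]. What we need beyond these results is Propositions 2.3 and 2.4, especially over $\mathcal F_v$.

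## 3. Structure corresponding to a t-motive.

**3.1.** We now read our series as analytic functions of $T$ over $K$. Let $\Sigma$ be a finite set of places of $F$ containing $\infty$ and $v_0$. Let $X_\Sigma$ be the rigid analytic projective line over $K$ minus the points above $\Sigma$.

(a) By expansion in partial fractions, the ring $\mathcal O_\Sigma$ of analytic functions on $X_\Sigma$ is the ring of series $\sum a_i\varpi^i\in\mathbb L$ in which the $a_i$ have poles only above $\Sigma$, of order $o(i)$.

(b) An element of $\mathcal R_v$ is a double series $\sum c_{ij}\varpi^iz_v^j$ with $c_{ij}\in\kappa\otimes\mathbb F_v$. The convergence condition says that, for all large $s$, the function $i+sj$ tends to $+\infty$ on the support. This is also the condition for convergence on a punctured disc $0<|z_v|\le\epsilon$ over $K\otimes\mathbb F_v$.

Thus $\mathcal R_v$ is the ring of germs of analytic functions of $T$ on punctured neighbourhoods of the points above $v$. The subring $\mathcal R_v^{\rm bd}$ of series with bounded $a_i$ consists of the meromorphic germs. The subring $\mathcal R_v^{\rm int}$ of series with integral $a_i$ consists of the holomorphic germs. The inclusion $\mathcal O_\Sigma\subset\mathcal R_v$ commutes with $\sigma$.

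(c) The units of $\mathcal R_v$ are those of $\mathcal R_v^{\rm bd}$. We extend $\deg_v$ to them as the number of zeros minus the number of poles at the geometric points above $v$. The *degree* of a $\tau$-module over $\mathcal R_v$ is $\deg_v\det Q$.

(d) Put $\theta_j=\theta^{q^j}$ for $j\ge0$. These points are distinct, and they accumulate only above $v_0$. Let $u=1-T/\theta$ if $v_0=\infty$, and $u=(T-\theta)/(T-\bar\theta)$ otherwise. The function $\lambda=\prod_{j\ge0}u^{(j)}\in\mathcal O_\Sigma$ has simple zeros at the $\theta_j$ and no others, and
$$\lambda=u\lambda^{(1)},\qquad\deg_{v_0}u=-1.\tag{3.1.1}$$

**Lemma 3.2.** *Let $A$ be a square matrix over $(K\otimes_{\mathbb F_q}F)[\frac1{T-\theta}]$. If $y\in\mathbb L^n$ and $y=Ay^{(1)}$, then $y$ has entries in $\mathcal O_\Sigma[1/\lambda]$ for some $\Sigma$.*

**Proof.** Replacing $y$ by $\lambda^a\varpi^{-b}y$ replaces $A$ by $u^a\varpi^{b(q-1)}A$. So we may assume $A=\sum_{h\ge0}A_h\varpi^h$, where the $A_h\in M_n(\ell)$ have poles only above $\Sigma$, of order at most a constant $c$.

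Write $y=\sum y_i\varpi^i$. Enlarge $\Sigma$ to contain the poles of the finitely many nonzero $y_i$ with $i\le0$. We have
$$y_i=\sum_{h+qj=i}A_hy_j^{(1)},$$
and $j\le i/q$ in this sum. By induction, all $y_i$ have poles only above $\Sigma$. The largest pole order $d_i$ of the $y_j$ with $j\le i$ satisfies $d_i\le c+d_{\lfloor i/q\rfloor}$ for $i\ge1$. Hence $d_i=O(\log i)$, and 3.1(a) applies. $\square$

**3.3. The functor $D$.** Let $M$ be a t-motive with matrix $Q$. Theorem 2.5 gives a $(\varphi,N)$-module $V=V(M)$ and an isomorphism $\Psi:\mathbb L\otimes M\to\mathbf M_{\mathbb L}(V)$, both functorial in $M$. If $Q_V$ is the matrix of $\tau$ on $\mathbf M(V)$, then
$$\Psi Q=Q_V\Psi^{(1)}.\tag{3.3.1}$$
Lemma 3.2, applied to $\Psi$ and $\Psi^{-1}$, shows that $\Psi\in GL_r(\mathcal O_\Sigma[1/\lambda])$ for large $\Sigma$. So $\Psi$ has a Laurent expansion at $\theta$, and we put
$$D(M)=(V,\mathfrak q),\qquad\mathfrak q=\Psi\bigl(K[[T-\theta]]\otimes M\bigr).$$
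The functor $D$ is faithful and extends to the category up to isogeny. Both $V$ and $\mathfrak q$ are exact in $M$. Hence for mixed $M$ the structure $D(M)$ is filtered, and $\mathrm{gr}_wD(M)=D(\mathrm{gr}_wM)$.

The matrix $\Psi^{(1)}$ is holomorphic and invertible at $\theta$. By (3.3.1), $\Psi$ therefore sends $\langle\tau M\rangle$ to $\mathfrak p=\mathfrak p(V)$. So
$$M\text{ is effective}\iff\mathfrak p\subset\mathfrak q,\qquad\text{and then }M/\langle\tau M\rangle\cong\mathfrak q/\mathfrak p.\tag{3.3.2}$$
In particular, the dimension of an Anderson t-motive is $\dim_K\mathfrak q/\mathfrak p$.

**3.4. The bundle of a structure.** Let $D=(V,\mathfrak q)$ be any structure. Choose a basis of $\mathbf M(V)$, and take $\Sigma$ so large that $Q_V\in GL_r(\mathcal O_\Sigma)$. The map $\sigma$ sends $K((T-\theta_j))$ to $K((T-\theta_{j+1}))$, so we have lattices
$$\mathfrak q_j=\langle\tau^j\mathfrak q\rangle\subset K((T-\theta_j))\otimes\mathbf M(V).$$
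Let $\mathcal E(D)$ be the vector bundle on $X_\Sigma$ obtained from the trivial bundle with the chosen basis by replacing its lattice at each $\theta_j$ by $\mathfrak q_j$. In local bases of $\mathcal E(D)$, the matrix of $\tau$ is meromorphic at $\theta$. At every other point it is holomorphic and invertible; at $\theta_{j+1}$ this holds because $\langle\tau\mathfrak q_j\rangle=\mathfrak q_{j+1}$.

Let $\mathcal E_v(D)$ be the module of germs of sections of $\mathcal E(D)$ on punctured neighbourhoods of the points above $v$. Vector bundles on a punctured disc over a discretely valued field are free, by Lazard's theory [La]. So $\mathcal E_v(D)$ is a $\tau$-module over $\mathcal R_v$. For $v\ne v_0$ it equals $\mathbf M_{\mathcal R_v}(V_v)$.

**Proposition 3.5.** *For large $\Sigma$, the map $\Psi$ identifies the bundle $M|_{X_\Sigma}$ with $\mathcal E(D(M))$. Hence $\mathcal R_v\otimes M\cong\mathcal E_v(D(M))$ for every $v$.*

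**Proof.** $\Psi$ is invertible outside the $\theta_j$. At $\theta_0$ it matches the lattices by the definition of $\mathfrak q$. The matrix $Q$ is invertible at $\theta_{j+1}$, so (3.3.1) carries the assertion from $\theta_j$ to $\theta_{j+1}$. $\square$

**Proposition 3.6.** *The saturated $\tau$-submodules of $\mathcal E_v(D)$ correspond bijectively to the submodules $U\subset V_v$. The one corresponding to $U$ has rank $\dim U$ and degree $t_N(U)-t_H(U)$.*

**Proof.** We have $\mathcal F_v\otimes\mathcal E_v(D)=\mathbf M_{\mathcal F_v}(V_v)$. By Proposition 2.4, the saturated $\tau$-stable submodules are the modules
$$\mathcal E_U=\mathcal E_v(D)\cap\mathbf M_{\mathcal F_v}(U).$$
Since $1+S$ is unipotent, the determinant of $\tau$ on $\mathbf M(U)$ is $\det(\varphi|U)$ times a power of $\varpi$, in each factor of $\ell_v$. So $\mathbf M_{\mathcal R_v}(U)$ has degree $t_N(U)$. This settles the case $v\ne v_0$.

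Let $v=v_0$. The maps $\sigma^j:K[[T-\theta]]\to K[[T-\theta_j]]$ are flat and send a uniformizer to a uniformizer. Hence $\mathcal E_U$ is the modification of $\mathbf M_{\mathcal R_v}(U)$ by the lattices $\langle\tau^j\mathfrak q(U)\rangle$. It is a $\tau$-module as in 3.4, and
$$\det\mathcal E_U=\lambda^{-t_H(U)}\det\mathbf M_{\mathcal R_v}(U).$$
By (3.1.1), this multiplies the determinant of $\tau$ by $u^{t_H(U)}$, which has degree $-t_H(U)$. $\square$

## 4. Classification of mixed t-motives.

Deducing admissibility from a slope filtration is the method of Berger [B] and Kisin [Ki], used in equal characteristic in [H]. The algebraization by GAGA follows Pink's argument in [HJ].

A $\tau$-module over $\mathcal R_v^{\rm bd}$ is *pure of weight $w$* if it has an $\mathcal R_v^{\rm int}$-lattice $L$ with $\langle\tau^bL\rangle=z_v^{-bw}L$ for some $b\ge1$. The completion of $\mathcal R_\infty^{\rm int}$ is $K[[1/T]]$. So a t-motive $M$ is pure of weight $w$ if and only if $\mathcal R_\infty^{\rm bd}\otimes M$ is. For finite $v$, the module $\mathcal R_v^{\rm bd}\otimes M$ is always pure of weight $0$, because $T-\theta$ is a unit of $\mathcal R_v^{\rm int}$.

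A *model* of a $\tau$-module $\mathcal E$ over $\mathcal R_v$ is a $\tau$-module $H$ over $\mathcal R_v^{\rm bd}$ with $\mathcal R_v\otimes H=\mathcal E$.

**Theorem 4.1** (Kedlaya [K]). (a) *If a $\tau$-module $H$ over $\mathcal R_v^{\rm bd}$ has a $\tau$-stable $\mathcal R_v^{\rm int}$-lattice, then $1-\tau$ is bijective on $(\mathcal R_v\otimes H)/H$.*

(b) *A $\tau$-module $\mathcal E$ over $\mathcal R_v$ has a pure model of weight $w_v$ if and only if $\deg\mathcal E'\ge-w_v\,\mathrm{rk}\,\mathcal E'$ for all saturated $\tau$-submodules $\mathcal E'$, with equality for $\mathcal E'=\mathcal E$.*

Part (a) is [K], Proposition 1.2.6. Part (b) is [K], Theorems 1.6.5, 1.6.10 and 1.7.1; saturated submodules suffice by Corollary 1.4.10 there.

In [K] the coefficients lie in a complete discretely valued field of any characteristic, with any isometric endomorphism. If $\ell_v$ has $f>1$ factors, we apply those results to $\tau^f$ on one factor. This passage is an equivalence of categories over each of the three rings. It preserves the kernel and cokernel of $1-\tau$, and it rescales degrees by a positive constant.

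**Lemma 4.2.** *Let $H$ be a successive extension of pure $\tau$-modules over $\mathcal R_v^{\rm bd}$. If all weights are $\le0$, then $H$ has a $\tau$-stable lattice $L$. If all weights are $0$, we can have $\langle\tau L\rangle=L$.*

**Proof.** For a pure module, take $\sum_{i<b}\langle\tau^iL\rangle$ with $L$ and $b$ as in the definition. In general this gives a block triangular matrix of $\tau$ whose diagonal blocks are integral, and invertible over $\mathcal R_v^{\rm int}$ in the second case. Rescaling the bases of the blocks by powers of $z_v$ makes the other entries integral. $\square$

**Proof of Theorem 0.4.** It consists of three lemmas.

**Lemma 4.3.** *If $M$ is mixed, then $D(M)$ is mixed admissible.*

**Proof.** We may assume that $M$ is pure of weight $w$. By Proposition 3.5, each $\mathcal E_v(D(M))$ has the model $\mathcal R_v^{\rm bd}\otimes M$, which is pure of weight $w_v$. By Proposition 3.6, the condition in Theorem 4.1(b) is (0.3.1). $\square$

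**Lemma 4.4.** *Let $M$, $M'$ be mixed. Every filtered morphism $g:D(M)\to D(M')$ comes from $\mathrm{Hom}(M,M')\otimes F$.*

**Proof.** Take $\Sigma$ large enough for $M$, $M'$ and the poles of $g$. Since $g$ commutes with $\tau$, it sends each $\mathfrak q_j$ into $\mathfrak q'_j$. By Proposition 3.5, the matrix $\gamma=\Psi'^{-1}g\Psi$ has entries in $\mathcal O_\Sigma$. It is $\tau$-invariant and respects the weight filtrations.

Let $H$ be the t-motive of those $K[T]$-linear maps $M\to M'$ that respect the weight filtrations. It is a successive extension of the t-motives $\mathrm{Hom}_{K[T]}(\mathrm{gr}_wM,\mathrm{gr}_{w'}M')$ with $w'\le w$. These are pure of weight $w'-w\le0$. By Lemma 4.2, $\mathcal R_v^{\rm bd}\otimes H$ has a $\tau$-stable lattice for every $v$.

Since $\gamma\in\mathcal R_v\otimes H$ and $(1-\tau)\gamma=0$, Theorem 4.1(a) gives $\gamma\in\mathcal R_v^{\rm bd}\otimes H$. So $\gamma$ is meromorphic on the whole projective line. It is therefore rational, with poles only above $\Sigma$. Multiplied by a suitable nonzero element of $\mathbb F_q[T]$, it becomes a morphism $M\to M'$. $\square$

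**Lemma 4.5.** *Every mixed admissible structure $D$ is isomorphic to $D(M)$ for a mixed t-motive $M$.*

**Proof.** In 3.4, choose a basis adapted to $W_\bullet$. Then $\mathcal E=\mathcal E(D)$ is filtered by the subbundles $\mathcal E(W_wD)$, with quotients $\mathcal E(\mathrm{gr}_wD)$. The same holds for the modules of germs.

*Step 1. For $v\in\Sigma$, the filtered module $\mathcal E_v(D)$ has a filtered model $H_v$ with $\mathrm{gr}_wH_v$ pure of weight $w_v$.*

For each graded piece this follows from (0.3.1), Proposition 3.6 and Theorem 4.1(b). We use induction on the number of weights. Consider
$$0\to\mathcal E'\to\mathcal E_v(D)\to\mathcal E''\to0,$$
where $\mathcal E''$ is the piece of highest weight. Let $H'$ and $H''$ be models of $\mathcal E'$ and $\mathcal E''$ of the required kind. The module $H=\mathrm{Hom}(H'',H')$ is a successive extension of pure modules of weights $\le0$. So Theorem 4.1(a) applies to it.

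Choose a linear section $s:\mathcal E''\to\mathcal E_v(D)$. Then $s-\tau(s)\in\mathcal R_v\otimes H$. After changing $s$ by an element of $\mathcal R_v\otimes H$, we have $s-\tau(s)\in H$. Then $H_v=H'\oplus s(H'')$ is the required model.

*Step 2. Construction of $M$.*

For finite $v\in\Sigma$, Lemma 4.2 gives a lattice $L_v\subset H_v$ with $\langle\tau L_v\rangle=L_v$. Choose any lattice $L_\infty\subset H_\infty$. A basis of $L_v$ trivializes $\mathcal E$ on small punctured discs around the points above $v$. These trivializations extend $\mathcal E$ to a vector bundle on the analytic projective line. The subbundles $\mathcal E(W_wD)$ extend too, because the models are filtered.

By rigid GAGA, this filtered bundle is algebraic. Its algebraic sections over the affine line form a free $K[T]$-module $M$ of rank $r=\dim V$, filtered by saturated submodules $W_wM$.

Let $Q$ be the matrix of $\tau$ in a basis of $M$ adapted to this filtration. By 3.4, $Q$ is holomorphic and invertible on $X_\Sigma\setminus\{\theta\}$, and meromorphic at $\theta$. It lies in $GL_r(\mathcal R_v^{\rm int})$ for finite $v\in\Sigma$, and in $GL_r(\mathcal R_\infty^{\rm bd})$. Hence $Q\in GL_r(K[T,\frac1{T-\theta}])$, and $M$ is a t-motive.

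The matrix $Q$ is block triangular, and $\mathcal R_\infty^{\rm bd}\otimes\mathrm{gr}_wM=\mathrm{gr}_wH_\infty$ is pure of weight $w$. So $M$ is mixed.

*Step 3. $D(M)\cong D$.*

The matrix expressing the basis of $M$ in the basis of $\mathbf M(V)$ lies in $GL_r(\mathcal O_\Sigma[1/\lambda])\subset GL_r(\mathbb L)$. It is a filtered isomorphism of $\tau$-modules $\mathbb L\otimes M\to\mathbf M_{\mathbb L}(V)$, and it sends $K[[T-\theta]]\otimes M$ onto $\mathfrak q$. By Proposition 2.3 it induces $D(M)\cong D$. $\square$

Since $D$ is faithful, Lemmas 4.3–4.5 prove Theorem 0.4. $\square$

**Corollary 4.6.** *Let $M$ be mixed with negative weights, and let $D(M)=(V,\mathfrak q)$. In the category up to isogeny, the extensions of the unit t-motive by $M$ are classified by the cokernel of*
$$V_0\longrightarrow V_0\ \oplus\ \bigoplus_{m\in I}V_{-m}\ \oplus\ \mathfrak p[\tfrac1{T-\theta}]/\mathfrak q,\qquad x\mapsto\bigl(\varphi x-x,\ (N_mx)_m,\ -x\bigr).$$

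**Proof.** Every such extension is mixed, and every extension of the unit structure by $D(M)$ is mixed admissible. So it is enough to classify extensions of structures. Lift the generator of the unit structure to a vector $e$ of degree $0$. The extension is given by $\varphi e-e$, the vectors $N_me$, and the class $c$ such that $e+c$ lies in the lattice. These data are arbitrary. Replacing $e$ by $e+x$ adds the displayed triple. $\square$

## 5. The ranks $h^1$ and $h_1$.

Let $v_0=\infty$, and let $M$ be any t-motive over $K$. Write $\mathbb C_\infty\{T\}$ for the Tate algebra and $M^\vee=\mathrm{Hom}_{K[T]}(M,K[T])$. Then
$$H^1(M)=(\mathbb C_\infty\{T\}\otimes M)^\tau,\qquad H_1(M)=H^1(M^\vee),$$
and the pairing between them is evaluation.

Call a $(\varphi,N)$-module over $\ell$ *finite* if $\varphi$ has finite order. In characteristic $p$, this means that the eigenvalues of the $F$-linear map $\varphi$ are roots of unity. So finite modules are closed under subquotients and extensions. Hence $V=V(M)$ has a largest finite submodule $V^{\rm f}$ and a largest finite quotient $V_{\rm f}$.

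**Theorem 5.1.** *We have $h^1(M)=\dim V^{\rm f}$ and $h_1(M)=\dim V_{\rm f}$. The rank of the pairing is the rank of $V^{\rm f}\to V_{\rm f}$. In particular, $M$ is uniformizable if and only if $\varphi$ has finite order.*

**Proof.** For a finite separable extension $K'/K$ put $\mathbb L'=K'\otimes_K\mathbb L$. This is the field $\mathbb L$ attached to $K'$. Call a $\tau$-module over $\mathbb L$ *potentially trivial* if it has an invariant basis over some $\mathbb L'$. We need two lemmas.

**Lemma 5.2.** *For all sufficiently large $K'$ we have $H^1(M)\otimes F=(\mathbb L'\otimes M)^\tau$.*

**Proof.** Let $y=\sum y_iT^i\in H^1(M)$, so that $y=Qy^{(1)}$ with $Q\in GL_r(K\{T\})$. Each $y_i$ satisfies an étale system of equations over the field generated by the preceding ones. So all $y_i$ are separable over $K$.

A nonzero solution has $\|y\|^{q-1}\ge\|Q\|^{-1}$. If a Galois automorphism $\gamma$ fixes sufficiently many initial coefficients of $y$, then the solution $\gamma y-y$ violates this bound, and so it is zero. Hence $y$ is defined over some $K'$. As $h^1\le r$, one field $K'$ serves for all $y$.

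Conversely, let $y\in(\mathbb L'\otimes M)^\tau$. By Lemma 3.2 over $K'$, some $\lambda^ay$ is analytic on $X_\Sigma$. By Theorem 4.1(a), $y$ is meromorphic above the finite places of $\Sigma$. The function $\lambda$ is a unit of $K'\{T\}$. So a multiple of $y$ by a nonzero element of $\mathbb F_q[T]$ lies in $K'\{T\}\otimes M$. $\square$

**Lemma 5.3.** *$\mathbf M_{\mathbb L}(U)$ is potentially trivial if and only if $U$ is finite.*

**Proof.** Potentially trivial modules are closed under subquotients. To see that they are closed under extensions, we must solve $y-y^{(1)}=b$ for $b\in\mathbb L'$. Write $b$ as a series of positive order plus a finite sum of terms $c\otimes g$, with $c\in K'$, $g\in F$. The series is handled as in Lemma 2.1(b). Each term $c\otimes g$ is handled by adjoining a root of $x-x^q=c$.

So we may assume $N=0$ on $U$. If $K'$ contains a suitable root $\varpi^{1/e}$, the module becomes $\mathbb L'\otimes_\ell U$ with $\tau=\sigma\otimes\varphi$. Let $\kappa'$ be the residue field of $K'$. By Lemma 2.1(a) over $K'$, all invariants lie in $\kappa'(T)\otimes_\ell U$. By Galois descent for $\kappa'(T)/F$, they span this space if and only if $\varphi^{[\kappa':\mathbb F_q]}=1$. $\square$

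Now take $K'$ large and Galois over $K$. The fixed field of $\sigma$ in $\mathbb L'$ is $F$, so invariants that are independent over $F$ are independent over $\mathbb L'$. By Lemma 5.2, their span in $\mathbb L'\otimes M$ has dimension $h^1$. This span is Galois stable, so it descends to the largest potentially trivial submodule of $\mathbb L\otimes M$. By Theorem 2.5 and Lemma 5.3, that submodule is $\mathbf M_{\mathbb L}(V^{\rm f})$.

The same argument for $M^\vee$ shows that $H_1(M)$ spans the dual of $\mathbb L'\otimes\mathbf M(V_{\rm f})$. The formulas for $h_1$ and for the pairing follow. $\square$

**Remark 5.4.** Theorem 5.1 gives these ranks for every t-motive over $\mathbb C_\infty$. Write its matrix $Q$ as a product of elementary matrices over $\mathbb C_\infty[T]$ and a diagonal matrix with entries $c_i(T-\theta)^{n_i}$. Approximating the coefficients gives a t-motive over a local field, with matrix $Q'$ as close to $Q$ as we like. Then $g\mapsto Q'g^{(1)}Q^{-1}$ contracts a small ball around $1$. Its fixed point is an isomorphism of the two $\tau$-modules over $\mathbb C_\infty\{T\}$.

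**5.5. The example of Grishkov and Logachev.** Let $q=2$ and $\varpi=1/\theta$, and let $M$ be the t-motive of rank 4 in [GL], Section 4. Equations (3.0), (3.4) and (3.8) of [GL] show that $\mathbb L\otimes M^\vee=\mathbb L\{\tau\}/\mathbb L\{\tau\}P$, where
$$P=1+\theta\tau+(\theta^6T+\theta^2+T)\tau^2+\theta^{10}(T+\theta^4)\tau^3+\theta^6(T+\theta^4)(T+\theta^8)\tau^4 .$$
Step 1 of Theorem 2.5 gives $c=2$ and $\sum\alpha_i\varphi^i=1+T\varphi^2+\varphi^3$. This polynomial is irreducible, so $\mathbb L\otimes M^\vee$ surjects onto $\mathbf M_{\mathbb L}(G)$.

Dually, $V(M)$ has a submodule on which $\varphi$ has characteristic polynomial $X^3+TX+1$. Since $\det Q=(T+\theta)^2$, we have $\det\varphi=1$. So $\varphi=1$ on the one-dimensional quotient, and $h_1=1$ follows at once.

The equality $h^1=0$ proved in [GL] says that the $\varphi$-invariant line is not a submodule. Thus $h^1\ne h_1$ because some $N_m$ moves this line.

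## 6. Appendix.

**6.1. Drinfeld modules.** Drinfeld's theorem that they are uniformizable becomes a consequence of the product formula. Let $v_0=\infty$ and $w=1/r$, with $\mathfrak p\subset\mathfrak q$ of codimension 1.

For a proper submodule $U\subset V_\infty$, (0.3.1) gives $t_N(U)>-1$; also $t_N(V_\infty)=0$. So $t_N\ge0$ on all submodules at all places. For submodules of $V$ itself, the product formula then gives $t_N=0$ at every place.

Hence $t_N\ge0$ on all submodules of each $(V^a/V^{a+1})_v$. There $N=0$, so the part on which the eigenvalues of $\varphi$ have negative valuation is a submodule, and it must vanish. Thus the eigenvalues of $\varphi$ are integral at all places. They are roots of unity, and Theorem 5.1 applies.

**Example 6.2.** Let $K=\mathbb F_q((1/\theta))$ with any $q$. Take $V=V_0=Fe\oplus U$, where $\varphi e=e$ and $U=F[\varphi]/(\varphi^2-T\varphi+1)$. Let $N_1$ kill $U$ and send $e$ to a nonzero vector of $U$. Let the other $N_m$ be zero, and put $\mathfrak q=\mathfrak p+\langle(T-\theta)^{-3}e\rangle$.

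At finite places all eigenvalues of $\varphi$ are units. The proper nonzero submodules of $V_\infty$ are $U_\infty$ and its two eigenlines. They have $t_H=0$ and $t_N=0,1,-1$. So (0.3.1) holds with $w=1$. We obtain a pure Anderson t-motive of rank 3 and dimension 3 with $h^1=0$ and $h_1=1$.

**Example 6.3.** Let $\kappa=\mathbb F_q$, $n\ge1$ and $V=V_0=Fe_1\oplus Fe_2$, with $\varphi=\mathrm{diag}(a,b)$. Let $N_1e_2=e_1$ and $N_1e_1=0$, and let the other $N_m$ be zero. Put $\mathfrak q=\langle e_1,(T-\theta)^{-n}e_2\rangle$. Take $ab=1$ if $v_0=\infty$, and $ab=(T-\bar\theta)^n$ otherwise.

The only proper nonzero submodule of $V_v$ is $F_ve_1$. So the structure is admissible of weight $n/2$ exactly when $a$ is a polynomial of degree $\le n/2$.

For $n=1$ this forces $a$ to be constant, as Drinfeld's uniformization theorems predict. For $n\ge2$ the eigenvalue $b$ can have poles at finite places. So a pure Anderson t-motive can have non-integral Frobenius eigenvalues, unlike an abelian variety.

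**6.4. Tate modules.** The module $V(M)$ plays the role of a Weil–Deligne representation with global coefficients. Let $H_v(M)$ be the rational $v$-adic Galois representation of $M$. For any t-motives $M$, $M'$ and any finite $v\ne v_0$,
$$\mathrm{Hom}_{\mathrm{Gal}(K^{\rm sep}/K)}\bigl(H_v(M),H_v(M')\bigr)=F_v\otimes_F\mathrm{Hom}\bigl(V(M),V(M')\bigr).$$

Indeed, the left side is the space of morphisms of $\tau$-modules over the completion of $\mathcal R_v^{\rm bd}$ [BH]. Morphisms between pure modules of weight $0$ over this completion are defined over $\mathcal R_v^{\rm bd}$ ([K], Proposition 1.2.7). By Theorem 4.1(a), they are the same as the morphisms over $\mathcal R_v$. Propositions 3.5 and 2.3 give the formula.

**6.5. Further research.** The tensor product of two normal forms (1.4.1) is not in normal form, and the $N_m$ depend on $\varpi$. Closed formulas for both operations would be useful. A harder problem is to recognize the admissible structures whose t-motives are defined over a global field.
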